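\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The Pentagram Integrals and Nets Inscribed in Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\begin{document}
\maketitle

\section{Introduction}

The pentagram map sends a polygon with vertices $v_i$ in the projective
plane to the polygon with vertices $(v_i,v_{i+2})\cap(v_{i+1},v_{i+3})$.
It acts on {\it twisted $n$-gons\/}, the sequences that satisfy
$v_{i+n}=Mv_i$ for a projective transformation $M$, the {\it monodromy\/}.
We work over $\K=\R$ or $\C$, and we represent the vertices by vectors in
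such a way that $M$ is linear. When discussing this classical map we
assume that $n\geq 3$ and that no three out of four consecutive vertices
are collinear.

Schwartz [{\bf S}] found the integrals $O_k$ and $E_k$ of the map, where
$k=1,\dots,[n/2],n$. Integrability was proved in [{\bf OST}] and
[{\bf So}]. Schwartz and Tabachnikov [{\bf ST}] showed that $O_k=E_k$ for
all $k$ when the polygon is inscribed in a nondegenerate conic. Izosimov
[{\bf I1}] gave a shorter proof: for such a polygon the monodromy with
spectral parameter can be chosen so that $M(z)^{-1}=M(1/z)^t$.

Inscribed polygons have $n$ moduli, while the equations $O_k=E_k$ leave
about $3n/2$. So conics account for few of the solutions. In this paper
we find a geometric condition that accounts for all of them, and we extend
the identities to pentagram maps in every dimension.

A {\it Q-net\/} is an array of points $[V_{p,q}]$ of a projective space,
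indexed by $\Z^2$, in which the corners of each lattice square are
coplanar. We call it {\it inscribed\/} if the vectors $V_{p,q}$ span a
finite-dimensional space with a nondegenerate quadratic form, are all
isotropic, and satisfy
$$
V_{p+2,q-1}=ZV_{p,q},\qquad V_{p+n,q}=\widehat MV_{p,q},
$$
where $Z$ is an isometry and $\widehat M$ preserves the form up to a
nonzero factor. A plane polygon is a {\it shadow\/} of the net if some
linear map takes each $V_{p,q}$ to $v_{p+2q}$.

\begin{theorem}\label{plane}
A twisted $n$-gon satisfies $O_k=E_k$ for all $k=1,\dots,[n/2],n$ if and
only if it is a shadow of an inscribed net.
\end{theorem}

The theorem of [{\bf ST}] is the ``if'' part for nets in $\P^2$.
Circumscribed polygons give an example in $\P^3$. Their vertices are
symmetric products $\xi_i\xi_{i+1}$ with $\xi_i\in\K^2$. For $i=p+2q$, take
$V_{p,q}=\xi_i\otimes\xi_{i+1}$ when $p+q$ is even and
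$V_{p,q}=\xi_{i+1}\otimes\xi_i$ when $p+q$ is odd. This net lies on the
quadric of rank one tensors.

Now fix positive integers $a,b,m$, with $a$ and $b$ coprime, such that
$J=\{0,a,\dots,ma\}$ is disjoint from $J+b$. A polygon has {\it type\/}
$(a,b,m)$ if, for each $i$, the span of the vertices indexed by $i+J$
meets the span of those indexed by $i+b+J$. (See \S\ref{lattice} for the
precise definition.) Taking these intersections gives one of the
pentagram maps of [{\bf I2}]. The polygon spans a projective space of
dimension at most $ma+b-1$, and we call it {\it full\/} when equality
holds. Here are some examples.
\begin{itemize}
\item Full polygons of type $(1,b,1)$ are the corrugated polygons in
$\P^b$ of [{\bf GSTV}].
\item A generic plane polygon has every type $(a,b,1)$. The
corresponding maps intersect longer diagonals.
\item The types $(2,1,m)$ and $(1,m+1,m)$ give the short-diagonal map
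[{\bf KS1}] and the inverse of the middle dented map [{\bf KS2}] in
$\P^{2m}$.
\end{itemize}
In each case the integrals come from the characteristic polynomial of a
matrix $M(z)$. We call the polygon {\it self-dual\/} if $M(z)$ is
conjugate over $\K(z)$ to $\mu M(1/z)^{-1}$ for some $\mu\in\K^*$. The
name follows [{\bf I1}] and does not refer to projective duality of
polygons. Self-duality makes the integrals agree in pairs. Inscribed nets
make sense for every type, and we deduce Theorem \ref{plane} from the
following result.

\begin{theorem}\label{main}
A full twisted polygon of any type is self-dual if and only if it is a
shadow of an inscribed net. The net can be chosen so that $Z$ is
unipotent.
\end{theorem}

The direct extension of the Schwartz--Tabachnikov theorem reads as follows.

\begin{theorem}\label{quadric}
Let $P$ be a twisted polygon of type $(a,b,m)$. Suppose that a quadric,
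whose equation is preserved up to a factor by the monodromy, contains the
span of $v_i,v_{i+a},\dots,v_{i+(m-1)a}$ for every $i$. Then $P$ is
self-dual in each of these cases.
\begin{enumerate}
\item $P$ is full and the quadric is nonsingular.
\item $m=1$, and each pair $v_i,v_{i+a}$ and each pair $v_i,v_{i+b}$
spans a line not contained in the quadric.
\end{enumerate}
\end{theorem}

When $m=1$ the main hypothesis just says that $P$ is inscribed in the
quadric. So the identities hold for inscribed corrugated polygons in
every dimension, and a polygon inscribed in a conic satisfies them for all
the longer diagonal maps at once. The other maps in [{\bf I2}] use two
progressions of different lengths, and for them self-duality is
impossible; see \S\ref{remarks}.

Our last result finds the dimension that Theorem \ref{plane} generically
requires. Let $N(P)$ be the least $N$ such that $P$ is a shadow of an
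inscribed net in $\P^N$. Thus $N(P)=2$ means that $P$ is inscribed in a
conic.

\begin{theorem}\label{dimension}
Let $\K=\C$, $n\geq4$ and $h=[(n-1)/2]$. Let $\cL$ be the variety of
projective classes of twisted $n$-gons on which $O_k=E_k$ take
prescribed generic values. Then $\cL$ has pure dimension $2h$, and
$$
\dim\{P\in\cL:\ N(P)\leq 2+s\}=h+s,\qquad s=0,\dots,h.
$$
The set $\{P\in\cL: N(P)\leq N\}$ is Zariski dense in $\cL$ if and only if
$N\geq[n/2]+2$.
\end{theorem}

For $s=0$ the proof identifies the inscribed polygons in $\cL$ with a dense
subset of a Prym variety. For odd $n$ this was announced in [{\bf I1}].

Several of our ingredients have earlier sources. The view of a polygon as
a periodic Q-net is explained in [{\bf A}, \S5.5], and Q-nets in quadrics
are studied in [{\bf D}]. Orthogonal nets are built from curves with an
involution, by means of residues, in [{\bf AKV}]; our passage from
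pairings to nets is an algebraic form of that idea. The opposite passage
rests on a splitting lemma, whose output resembles a Seifert form in knot
theory. The correspondence between polygons and divisors in \S4 follows
the method of [{\bf MM}] and [{\bf So}].

The paper is arranged as follows. \S2 describes the integrals. \S3
translates nets into sesquilinear pairings and proves the first three
theorems. \S4 proves Theorem \ref{dimension}.

\section{The Monodromy Invariants}

\subsection{The Lattice Definition}\label{lattice}

Put $d=ma+b$. A twisted $n$-gon $P$ of type $(a,b,m)$ is a sequence of
nonzero vectors $v_i$ spanning a space $U$, with $v_{i+n}=Mv_i$, together
with relations
\begin{equation}\label{rec}
\sum_{k=0}^m\big(\alpha_{i,k}\,v_{i+ka}+\beta_{i,k}\,v_{i+ka+b}\big)=0.
\end{equation}
The coefficients are $n$-periodic in $i$, and
$\alpha_{i,0}\beta_{i,m}\neq0$. In general position the vectors determine
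the relations up to scale. The polygon is full when $\dim U=d$.

Define the {\it height\/} of $(p,q)\in\Z^2$ to be $\ell(p,q)=ap+bq$. Let
$\cM$ be the vector space with generators $e_u$, $u\in\Z^2$, and relations
$\rho_u=0$, where
$$
\rho_u=\sum_{k=0}^m\big(\alpha_{\ell(u),k}\,e_{u+(k,0)}
+\beta_{\ell(u),k}\,e_{u+(k,1)}\big).
$$
Each relation has one lowest term and one highest term, and their heights
differ by $d$. Hence the generators in any one of the strips
$$
S_i=\{u:\ i\leq\ell(u)<i+d\}
$$
form a basis of $\cM$.

Let $\zeta=(b,-a)$. Choose $\eta$ of height $n$, taking $\eta=(n,0)$ if
$a=1$. The formulas $ze_u=e_{u+\zeta}$ and $we_u=e_{u+\eta}$ define
commuting automorphisms of $\cM$. They make $\cM$ a free module of rank
$d$ over $A=\K[z,z^{-1}]$, and we let $M(z)$ be the matrix of $w$. The
rule $e_u\mapsto v_{\ell(u)}$ gives a surjection
\begin{equation}\label{fibre}
\cM/(z-1)\cM\longrightarrow U,
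\end{equation}
which is an isomorphism when $P$ is full.

The usual spectral parameter $t$ multiplies the coefficients $\alpha$ in
(\ref{rec}). If $z=t^a$, then $f_{ap+bq}=t^qe_{(p,q)}$ is well defined and
solves this scaled recurrence. So the usual scaled monodromy is $M(t^a)$
times a power of $t$, and it equals $M(t)$ when $a=1$. Both conventions
give the same notion of self-duality.

Write
$$
\chi_P(z,w)=\det(w-M(z))=\sum I_{j,k}\,z^jw^k.
$$
A different choice of the vectors representing the vertices multiplies
$M(z)$ by a constant, up to conjugation. Up to the resulting rescaling of
$w$, the $I_{j,k}$ are the integrals of the pentagram map of this type
[{\bf I2}]. For a self-dual polygon over $\C$ we can arrange that $\mu=1$.
Then $\det M(z)=\pm z^r$ for some $r$, and
\begin{equation}\label{pairs}
I_{j,k}=\pm I_{r-j,\,d-k}
\end{equation}
with one sign for all $j,k$. These are the analogues of $O_k=E_k$.

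A {\it net over $P$\/} is an array $V_u$, $u\in\Z^2$, which spans a
finite-dimensional space $W$ and satisfies the relations $\rho_u$, such
that
$$
V_{u+\zeta}=ZV_u,\qquad V_{u+\eta}=\widehat MV_u,\qquad \pi V_u=v_{\ell(u)}
$$
for some linear maps $Z,\widehat M,\pi$. We then call $P$ a shadow of the
net. The net is {\it inscribed\/} if $W$ has a nondegenerate symmetric
form which $Z$ preserves, which $\widehat M$ multiplies by some
$\mu\neq0$, and for which
\begin{equation}\label{null}
\langle V_u,V_{u+(k,0)}\rangle=0\qquad\mbox{whenever } |k|<m.
\end{equation}
For type $(1,2,1)$ this agrees with the introduction, because a linear
relation among the corners of a square projects to the unique relation
among four consecutive vertices of $P$.

\subsection{The Planar Case}

A plane polygon is a full polygon of type $(1,2,1)$. Its corner invariant
$x_i$ is the cross ratio of $v_{i-2}$, $v_{i-1}$, and the points where their
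line meets $(v_i,v_{i+1})$ and $(v_{i+1},v_{i+2})$. Reversing the order of
the vertices gives $y_i$. As in [{\bf ST}], the cross ratio is
$(t_1-t_2)(t_3-t_4)/((t_1-t_3)(t_2-t_4))$.

Put $X_j=x_jy_jx_{j+1}$ and $Y_j=y_{j-1}x_jy_j$. On the circle $\R/n\Z$,
give the interval $[j,j+2]$ the weight $y_j$ and the interval $[j-1,j+2]$
the weight $-Y_j$. For $k\leq[n/2]$, the invariant $E_k$ is the sum of the
products of the weights, over all sets of $k$ intervals with disjoint
interiors. The invariant $O_k$ is defined in the same way from $[j-2,j]$
with weight $x_j$ and $[j-2,j+1]$ with weight $-X_j$. Finally
$O_n=\prod x_i$ and $E_n=\prod y_i$. This restates [{\bf ST}, \S2.2]. We set
$$
\cE(z)=1+\sum_{k=1}^{[n/2]}E_k(-z)^k,\qquad
\cO(z)=1+\sum_{k=1}^{[n/2]}O_k(-z)^k.
$$
At the level of characteristic polynomials, the next lemma is in
[{\bf I1}].

\begin{lemma}\label{planar}
A plane polygon is self-dual if and only if $O_k=E_k$ for all $k$.
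\end{lemma}

\startproof
Rescale the vectors so that $v_{i+3}=v_{i+2}+r_iv_{i+1}+s_iv_i$. Computing
the cross ratios gives $y_{i+1}=-r_i$ and $x_{i+1}=s_i/(r_{i-1}r_i)$. So the
elements $e_i=e_{(i,0)}$ satisfy
\begin{equation}\label{three}
e_{i+3}=e_{i+2}-zy_{i+1}e_{i+1}+zY_{i+1}e_i.
\end{equation}
The trace of the product of the $n$ companion matrices is a sum over
tilings of $\R/n\Z$ by intervals of lengths $1,2,3$, weighted by the
coefficients of (\ref{three}). If we solve (\ref{three}) for $e_i$
instead, then $[i,i+1]$ has weight $1/(y_ix_{i+1})$. Relative to the unit
intervals that they cover, $[i,i+2]$ and $[i,i+3]$ then have weights
$-x_{i+2}/z$ and $X_{i+2}/z$. Therefore
\begin{equation}\label{traces}
{\rm tr}\,M(z)=\cE(z),\quad
{\rm tr}\,M(z)^{-1}=\frac{\cO(1/z)}{O_nE_n},\quad
\det M(z)=O_nE_n^2z^n.
\end{equation}

If $M(z)$ is conjugate to $\mu M(1/z)^{-1}$, the traces give $\mu=O_nE_n$
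and $\cE=\cO$. The determinants then give $O_n=E_n$.

Conversely, if $O_k=E_k$ for all $k$ and $\mu=E_n^2$, the two matrices have
the same characteristic polynomial by (\ref{traces}). This suffices when
the eigenvalues are distinct. Otherwise there is just one repeated
eigenvalue $\lambda(z)$. It lies in $\K(z)$ and equals $\mu/\lambda(1/z)$.
The Jordan blocks of $M(z)$ at $\lambda(z)$ have the same sizes as those
of $\mu M(1/z)^{-1}$ at $\mu/\lambda(1/z)$, so the matrices are again
conjugate.
\endproof

Thus Theorem \ref{main} implies Theorem \ref{plane}.

\subsection{Three Remarks}\label{remarks}

These remarks concern the scope of the theorems and are not used later.

First, Theorem \ref{quadric} has examples in every dimension. Let $m=1$
and $\K=\C$. For generic $t$, the roots of
$\lambda^d-1=t(\lambda^b-\lambda^a)$ are distinct and closed under
inversion. The full polygon $v_i=(\lambda^i)_\lambda$ lies on the
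nonsingular quadric $\sum c_\lambda\xi_\lambda\xi_{1/\lambda}=0$ whenever
$c_\lambda=c_{1/\lambda}\neq0$ and $\sum c_\lambda=0$. It deforms with at
least $n$ moduli, since each vertex has $d-2$ degrees of freedom on the
quadric and each coplanarity imposes $d-3$ conditions.

Second, suppose that the two progressions in (\ref{rec}) have different
lengths, with all coefficients nonzero. Up to a monomial, the
characteristic polynomial of the scaled monodromy is
$\det(t{\cal D}_\alpha(w)+{\cal D}_\beta(w))$. Here the two $n\times n$
matrices are the two halves of (\ref{rec}), acting on sequences with
multiplier $w$; see [{\bf I2}, \S3.1]. In the coefficients of $t^n$ and
$t^0$, the exponents of $w$ span intervals whose lengths are the orders of
the two halves. Self-duality would interchange these coefficients, so it
never holds.

Third, (\ref{pairs}) is equivalent to self-duality when $\chi_P$ has no
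repeated factor, but not always. Take $n=4$ and the relations
$v_{i+5}+v_{i+4}=s_iv_{i+1}+r_iv_i$, with
$(r_i)=(2,2,\frac12,\frac12)$ and $(s_i)=(2,\frac12,2,\frac12)$. With $T=w/z$,
the module $\cM$ is presented by the four relations
$(T-r_i)e_i+(T-s_i)e_{i+1}=0$, where $e_4=we_0$. Their determinant is
$(T-2)^2(T-\frac12)^2(1-w)$, so (\ref{pairs}) holds. Their corank is $2$ at
$T=2$ and $1$ at $T=\frac12$, so the polygon is not self-dual. This is why
Theorem \ref{main} is stated in terms of conjugacy.

\section{Reduction to Pairings}

\subsection{Pairings}

A bar denotes the substitution $z\mapsto1/z$. A {\it pairing\/} is a map
$B:\cM\times\cM\to\K(z)$ which is $A$-linear in the first variable and
satisfies
$$
B(g,f)=-\overline{B(f,g)},\qquad B(wf,wg)=\mu B(f,g)
$$
for some $\mu\in\K^*$.

\begin{lemma}\label{exist}
$P$ is self-dual if and only if it has a nondegenerate pairing.
\end{lemma}

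\startproof
Every matrix is conjugate to its transpose. So self-duality means that
$M^tC\overline M=\mu C$ for some invertible matrix $C$ over $\K(z)$. The
matrix of a nondegenerate pairing is such a $C$. Conversely, given $C$,
the matrix $z^kC-z^{-k}\overline C^{\,t}$ defines a pairing. It is
invertible unless $z^{2k}$ is an eigenvalue of $C^{-1}\overline C^{\,t}$,
and this excludes only finitely many $k$.
\endproof

For a rational function $\varphi$, let $[\varphi]_\infty$ and
$[\varphi]_0$ be the constant terms of its Laurent expansions at $\infty$
and $0$. A pairing $B$ gives a symmetric $\K$-bilinear form
$$
G_B(f,g)=[B(f,g)]_\infty-[B(f,g)]_0,
$$
which $z$ preserves and $w$ multiplies by $\mu$. The numbers $G_B(f,z^sg)$,
$s\in\Z$, all vanish exactly when the two expansions of $B(f,g)$ coincide,
that is, when $B(f,g)\in A$. So the radical of $G_B$ is
$$
\cR_B=\{f\in\cM:\ B(f,\cM)\subset A\}.
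$$
A common denominator of the matrix entries of $B$ annihilates $\cM/\cR_B$.
Hence this space has finite dimension.

We order $\Z^2$ as one reads a page: $(p,q)\succ(p',q')$ if $q<q'$, or if
$q=q'$ and $p>p'$. Note that $u+\zeta$ lies in a later row than $u$. Call
$u$ and $u'$ {\it close\/} if $|\ell(u)-\ell(u')|<d$. Call $B$
{\it admissible\/} if $B(e_u,e_{u'})$ vanishes at $z=0$ for all close pairs
with $u+(m-1,0)\succeq u'$.

\subsection{Nets and Pairings}

The geometry enters through the following lemma, which we prove in
\S\ref{splitproof}.

\begin{lemma}[Splitting]\label{split}
Let $G$ be a symmetric bilinear form on $\cM$ with $G(e_u,e_{u+(k,0)})=0$
for all $u$ and $|k|<m$. There is a unique bilinear form $H$ on $\cM$ such
that, for all close pairs,
\begin{equation}\label{half}
H(e_u,e_{u'})=
\begin{cases}G(e_u,e_{u'})&\mbox{if } u\succ u',\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
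\end{lemma}

\begin{lemma}\label{topairing}
Take a net over $P$ with a symmetric form that has all the properties
required of an inscribed net, except perhaps nondegeneracy. Let $G$ be its
pullback to $\cM$. Then $G=G_B$ for an admissible pairing $B$, whose
expansion at $\infty$ is
\begin{equation}\label{series}
B(f,g)=\sum_{s\in\Z}H(z^sf,g)\,z^{-s}.
\end{equation}
\end{lemma}

\startproof
Evaluating on the basis given by a strip, we see that
$G(f,g)=H(f,g)+H(g,f)$. By the uniqueness of $H$, it is preserved by $z$
and multiplied by $\mu$ under $w$. So the formal series (\ref{series}) is
$A$-linear in $f$, conjugate linear in $g$, and multiplied by $\mu$ under
$w$.

Let $u,u'$ be close, and let $r$ be the least integer with
$u+r\zeta\succ u'$. Then
$$
B(e_u,e_{u'})=\sum_{s\geq r}\langle Z^sV_u,V_{u'}\rangle z^{-s}
=\big\langle (Z/z)^{r}(1-Z/z)^{-1}V_u,\,V_{u'}\big\rangle.
$$
Hence $B$ takes values in $\K(z)$. The expansion of this function at $0$ is
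\begin{equation}\label{atzero}
-\sum_{s<r}\langle Z^sV_u,V_{u'}\rangle z^{-s}
=-\sum_{s\in\Z}H(z^{-s}e_{u'},e_u)\,z^{-s}.
\end{equation}
The right side is the expansion of $-\overline{B(e_{u'},e_u)}$. So $B$ is a
pairing, and $G_B(f,g)=H(f,g)+H(g,f)=G(f,g)$.

Suppose that $u+(m-1,0)\succeq u'$. Then $r\leq1$. If $r=1$, then
$u'=u+(k,0)$ with $0\leq k<m$, and the term $s=0$ of (\ref{atzero})
vanishes by (\ref{null}). In either case only positive powers of $z$
occur. Thus $B$ is admissible.
\endproof

\begin{lemma}\label{dictionary}
Let $P$ be full. The inscribed nets over $P$ are exactly the images of
$(e_u)$ in the spaces $\cM/\cR_B$, equipped with $G_B$, where $B$ is an
admissible pairing and $\cR_B\subset(z-1)\cM$. Every such $B$ is
nondegenerate.
\end{lemma}

\startproof
Given an inscribed net, take $B$ from Lemma \ref{topairing}. The net spans
$W$ and the form is nondegenerate, so the kernel of $\cM\to W$ is the
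radical $\cR_B$. It lies in the kernel of $\cM\to U$, which is $(z-1)\cM$.

Conversely, let $B$ be as stated. The operators $z$ and $w$ descend to
$\cM/\cR_B$, and (\ref{fibre}) supplies $\pi$. For $|k|<m$, both
$B(e_u,e_{u+(k,0)})$ and $B(e_{u+(k,0)},e_u)$ vanish at $0$. So the first of
them vanishes at $0$ and at $\infty$, which gives (\ref{null}).

If $B$ were degenerate, some $f\neq0$ would have $B(f,\cM)=0$. After
dividing by a power of $z-1$ we would have $f\notin(z-1)\cM$, although
$f\in\cR_B$.
\endproof

\subsection{Proofs of Theorems \ref{main} and \ref{quadric}}

By Lemmas \ref{dictionary} and \ref{exist}, a full shadow of an inscribed
net is self-dual.

Suppose now that $P$ is full and self-dual, and let $B_0$ be a
nondegenerate pairing. After multiplying by $\varphi\overline\varphi$, where
$\varphi$ is a common denominator, we may assume that $B_0$ takes values
in $A$. Consider the pairing
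$$
B=(z-2+z^{-1})^{-k}B_0.
$$
The scalar factor vanishes to order $k$ at $0$. Admissibility amounts to
finitely many conditions, because of periodicity and because replacing $u$
by $u+\zeta$ multiplies $B(e_u,e_{u'})$ by $z$. So $B$ is admissible for
large $k$. For large $k$ the inverse of the matrix of $B$ also vanishes at
$z=1$, and this gives $\cR_B\subset(z-1)\cM$. Lemma \ref{dictionary} now
provides the net. The map $Z$ is unipotent because $(z-1)^{2k}$ annihilates
$\cM/\cR_B$. This proves Theorem \ref{main}.

For Theorem \ref{quadric} we use the net $V_u=v_{\ell(u)}$, with $Z=1$.
Case 1 follows from Theorem \ref{main}.

In Case 2, take $B$ from Lemma \ref{topairing}, and list the strip $S_0$ in
order: $\dots\prec u_0\prec u_1\prec\cdots$. Since $d=a+b$, the successor
of $u$ is $u+(1,0)$ if $\ell(u)<b$, and $u-(0,1)$ otherwise. So the
hypothesis says that $\langle V_{u_{j+1}},V_{u_j}\rangle\neq0$. Also
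$u_{j+d}=u_j+\zeta$. By (\ref{series}), the matrix
$$
\big(B(e_{u_{i+1}},e_{u_j})\big)_{0\leq i,j<d}
$$
is regular at $z=\infty$. Its value there is triangular, with diagonal
entries $\langle V_{u_{j+1}},V_{u_j}\rangle$. Hence $B$ is nondegenerate,
and Lemma \ref{exist} applies.

\subsection{Proof of Lemma \ref{split}}\label{splitproof}

Formula (\ref{half}), used on the basis indexed by $S_i$, defines a form
$H_i$ on $\cM$. Every close pair lies in some $S_i$. So we only need to
show that $H_i=H_{i+1}$, and we may take $i=0$.

Let $\widetilde\cM$ be the vector space with basis $S_0\cup S_1$. Then $\cM$
is its quotient by the relations $\rho_u$ with $\ell(u)=0$. Pull $G$ back
to $\widetilde\cM$, and define $\widetilde H$ by using (\ref{half}) for all
pairs of basis elements. The sum of $\widetilde H$ and its transpose is $G$.

Fix one of these relations, and write it as
$\rho=\sum(\alpha_ks_k+\beta_kt_k)$, where $s_k=u+(k,0)$ and $t_k=u+(k,1)$.
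We have $\ell(s_0)=0$, $\ell(t_m)=d$, and
$$
t_0\prec\dots\prec t_m\prec s_0\prec\dots\prec s_m.
$$
We claim that $\widetilde H(\rho,x)=0$ for every basis element
$x\neq s_0,t_m$. There are three cases.
\begin{enumerate}
\item $x$ lies in neither row of $\rho$. Then the points of $\rho$ all
precede $x$ or all follow it. So $\widetilde H(\rho,x)$ equals $0$ or
$G(\rho,x)$, and the latter is $0$ too.
\item $x$ lies in the row of the $s_k$. Then $x\succeq s_1$. The points of
$\rho$ that follow $x$ lie in its row, within $m-1$ steps of it, so they
contribute $0$.
\item $x$ lies in the row of the $t_k$. Then $x\preceq t_{m-1}$. The points
of $\rho$ that do not follow $x$ lie in its row, within $m-1$ steps of it.
So $\widetilde H(\rho,x)=G(\rho,x)=0$.
\end{enumerate}
At the two remaining points the same reasoning leaves one term each:
$$
\widetilde H(\rho,s_0)=\alpha_mG(s_0,s_m),\qquad
\widetilde H(\rho,t_m)=-\beta_0G(t_0,t_m).
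$$
The vectors $\sum\alpha_ks_k$ and $\sum\beta_kt_k$ are opposite in $\cM$, so
they have the same square with respect to $G$. This says that
\begin{equation}\label{squares}
\alpha_0\alpha_mG(s_0,s_m)=\beta_0\beta_mG(t_0,t_m).
\end{equation}

Put $c=-\alpha_mG(s_0,s_m)/\beta_m$. Add $c$ to $\widetilde H(t_m,s_0)$ and
subtract $c$ from $\widetilde H(s_0,t_m)$. This changes
$\widetilde H(\rho,s_0)$ by $\beta_mc$ and $\widetilde H(\rho,t_m)$ by
$-\alpha_0c$. By (\ref{squares}), both become $0$. The points $s_0$ and
$t_m$ occur in none of the other relations under consideration, so we can
make this correction for all of them at once.

The corrections are skew, so the sum of $\widetilde H$ and its transpose is
still $G$. Hence the relations lie in both kernels of the corrected form,
and it descends to $\cM$. We changed no value on a close pair. Therefore
the resulting form equals both $H_0$ and $H_1$.
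\endproof

\section{The Dimension of the Net}

\subsection{The Spectral Curve}

In this section $\K=\C$, $n\geq4$, and polygons are planar. By
(\ref{three}), the corner invariants identify their moduli space with
$(\C^*)^{2n}$. Fix the values $O_k=E_k$ and put $c=E_n$. By
(\ref{traces}), $\cL$ consists of the polygons for which $\chi_P$ equals
$$
\chi=w^3-\cE(z)w^2+cz^n\cE(1/z)w-c^3z^n.
$$
Counting equations shows that each component of $\cL$ has dimension at
least $2n-2[n/2]-2=2h$.

We assume that the curve $\Gamma^\circ=\{\chi=0\}\subset(\C^*)^2$ is smooth
and reduced and, for even $n$, that $E_{n/2}^2\neq4c$. Generic values have
these properties, by Bertini's theorem. Indeed, the coefficient of $E_k$ in
$\chi$ is $\pm z^kw(w-cz^{n-2k})$, and for $k=1,2$ these define smooth curves
with finite intersection.

Over $z=0$ the curve has three Puiseux branches. On branch $0$ we have
$w\to1$. On the branches $k=1,2$ we have $w\sim\lambda_kz^{n/2}$, with
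$\lambda_1,\lambda_2$ distinct and nonzero. The Newton polygon of $\chi$ is
a parallelogram with $2h$ interior lattice points, and the restrictions of
$\chi$ to its sides have simple roots. Under these conditions the curve is
irreducible and its genus is the number of interior points [{\bf K}].
So its smooth completion $\Gamma$ has genus $2h$. Let $Q$ be the point of
$\Gamma$ given by branch $0$, and let $C_0,C_1$ be the points given by the
other two. For odd $n$ we have $C_0=C_1$.

The involution $\sigma(z,w)=(1/z,c^2/w)$ satisfies
$\chi\circ\sigma=-c^3z^{-n}w^{-3}\chi$. Its fixed points in the torus are
$(\pm1,\pm c)$. At $R_+=(1,c)$ and $R_-=(-1,(-1)^nc)$ the factor in front of
$\chi$ is $-1$, so these points lie on $\Gamma$. At the other two it is $1$,
so a zero of $\chi$ there would also be a zero of $d\chi$. Hence $\sigma$ has
exactly two fixed points on $\Gamma$. Let $\tau:\Gamma\to\Sigma$ be the
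quotient map. By the Riemann--Hurwitz formula, $\Sigma$ has genus $h$.

\subsection{The Divisor of a Polygon}

Let $P\in\cL$. The space $\cM\otimes_A\C(z)$ has dimension $1$ over the
function field $\C(\Gamma)$. We identify it with $\C(\Gamma)$, and write
$\psi_i$ for the image of $e_i$. Then $\psi_{i+n}=w\psi_i$. Define a divisor
$D$ on $\Gamma$, with coefficients in $\frac12\Z$, by
$$
D_p=-\min_i\Big({\rm ord}_p\,\psi_i-\frac in\,{\rm ord}_p\,w\Big).
$$
Its class modulo principal divisors depends only on $P$. Since
$\Gamma^\circ$ is smooth, the fractional ideal $\cM$ consists of all $f$ with
$(f)\geq-D$ on $\Gamma^\circ$.

Let $\nu$ be the valuation on Puiseux series with $\nu(z)=1$. Put
$\theta_0=0$ and $\theta_1=\theta_2=\frac12$. On branch $k$, write
$$
\psi_i=z^{\gamma_k+i\theta_k}\phi^k_i,\qquad
\psi_i\circ\sigma=z^{\tilde\gamma_k-i\theta_k}\tilde\phi^k_i,
$$
where $\min_i\nu(\phi_i^k)=\min_i\nu(\tilde\phi_i^k)=0$. The sums
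$\gamma=\sum\gamma_k$ and $\tilde\gamma=\sum\tilde\gamma_k$ are the degrees of
the parts of $-D$ over $z=0$ and $z=\infty$.

\begin{lemma}\label{leading}
The numbers $\phi^0_i(0)$ are all nonzero. The sequences $\phi^1(0)$ and
$\phi^2(0)$ are a basis of solutions of a recurrence $f_{i+2}=r_if_i$ with
all $r_i\neq0$. The same holds for $\tilde\phi$. The divisor $D$ is integral
for odd $n$. For even $n$ it fails to be integral at exactly two points,
one of $C_0,C_1$ and one of $\sigma C_0,\sigma C_1$.
\end{lemma}

\startproof
Take leading terms in (\ref{three}) and in its image under $\sigma$. On
branch $0$ we get $\phi_{i+3}=\phi_{i+2}$ and
$y_{i+1}\tilde\phi_{i+1}=Y_{i+1}\tilde\phi_i$ at $z=0$. On the other branches
we get $\phi_{i+2}=-Y_{i+1}\phi_i$ and $\tilde\phi_{i+2}=-y_i\tilde\phi_i$.
The shift by $n$ multiplies $\phi^k(0)$ by $\lambda_k$ and $\tilde\phi^k(0)$
by $c^2/\lambda_k$, which gives independence.

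For odd $n$, each ${\rm ord}_p\,w$ is $0$ or $\pm n$. For even $n$, the
solutions supported on one parity class are eigenvectors of the shift, so
up to scale they are $\phi^1(0)$ and $\phi^2(0)$. In this case the $\psi_i$
involve only integer powers of $z$, so exactly one of $\gamma_1,\gamma_2$ is
an integer. The same argument applies to $\tilde\gamma_1,\tilde\gamma_2$.
\endproof

\begin{lemma}\label{degree}
The degree of $D$ is $2h$ for odd $n$ and $2h+1$ for even $n$. The class of
$D$ determines $P$.
\end{lemma}

\startproof
For $i_1\leq i_2\leq i_3$, form the determinant of the expansions of
$\psi_{i_1},\psi_{i_2},\psi_{i_3}$ on the three branches, and do the same
for their images under $\sigma$. The two valuations are at least
\begin{equation}\label{bounds}
\gamma+\frac{i_1+i_2}2,\qquad \tilde\gamma-\frac{i_2+i_3}2.
\end{equation}
By Lemma \ref{leading}, equality holds for consecutive indices.

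Let ${\rm Tr}$ be the trace from $\C(\Gamma)$ to $\C(z)$. The discriminant
$\det({\rm Tr}\,\psi_i\psi_j)_{0\leq i,j\leq2}$ of $\cM$ thus has order
$2\gamma+1$ at $0$ and $2\tilde\gamma-3$ at $\infty$. Over $\C^*$ its divisor
is the pushforward of $(dz/z)-2D$. Its total degree is $0$, so $2\deg D+2$
is the number of zeros of $dz/z$. This differential has $4$ simple poles
for odd $n$ and $6$ for even $n$. The first statement follows.

Suppose that a second polygon, with functions $\psi_i'$, gives the same
class. After multiplying by a common function we may assume that it gives
the same $D$, and hence the same $\cM$. Then
$$
\psi'_{i+1}=f_0\psi_i+f_1\psi_{i+1}+f_2\psi_{i+2},\qquad f_j\in A.
$$
The bounds (\ref{bounds}) still hold when $\psi'_{i+1}$ is one of the rows.
By Cramer's rule, all the $f_j$ are regular at $0$ and $\infty$, with
$f_0(0)=0$ and $f_2(\infty)=0$. So $\psi'_{i+1}$ is a constant multiple of
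$\psi_{i+1}$. The two polygons therefore coincide in $\P(\cM/(z-1)\cM)$.
\endproof

Let $K_\Sigma$ be the canonical class of $\Sigma$, and define
$$
\epsilon(P)=K_\Sigma-\lfloor\tau_*D\rfloor\in{\rm Pic}(\Sigma).
$$
Write its degree as $-1-\kappa$. Then $\kappa=2$ if $n$ is even and $\sigma$
exchanges the two points where $D$ is not integral. In all other cases
$\kappa=1$. The class of $D$, and hence $\epsilon$, is a constructible
function of $P$, because we can take for the $\psi_i$ rational functions
whose coefficients are polynomials in the corner invariants and their
inverses.

\begin{lemma}\label{fibres}
Let $\kappa=1$ if $n$ is odd, and $\kappa\in\{1,2\}$ if $n$ is even. The
fibre of $\epsilon$ over every class of degree $-1-\kappa$ has dimension
exactly $h$.
\end{lemma}

\startproof
The norm map $\tau_*:{\rm Pic}(\Gamma)\to{\rm Pic}(\Sigma)$ is surjective,
with fibres of dimension $h$. So Lemma \ref{degree} gives the upper bound.

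For the lower bound we construct polygons. Put $Q'=\sigma Q$, and let
$C_0',C_1'$ be $\sigma C_0,\sigma C_1$ in either order. With the indices of
$C$ and $C'$ taken mod $2$,
$$
(z)=Q+C_0+C_1-Q'-C_0'-C_1',\qquad (w)=\sum_{i=0}^{n-1}(C_i-C_i').
$$
Take a divisor $L_0$ of degree $2h$ supported in $\Gamma^\circ$, and put
$L_{i+1}=L_i-C_i+C_i'$ for $i\in\Z$. Call $L_0$ {\it good\/} if none of the
finitely many classes $L_i-p$, with $p\in\Gamma\setminus\Gamma^\circ$, is
effective. A complete linear system of degree $2h-1$ on $\Sigma$ has
dimension $h-1$. Hence the effective divisors of degree $2h-1$ on $\Gamma$
with a given norm class form a family of dimension $h-1$. So the good
classes are dense in every fibre of the norm map.

Let $L_0$ be good. By the Riemann--Roch theorem there is a unique $\psi_i$
with $(\psi_i)\geq-L_i$ and $\psi_i(Q)=1$. Its divisor equals $-L_i$ outside
$\Gamma^\circ$, and $\psi_{i+n}=w\psi_i$. The four functions
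$$
\psi_{i+3},\qquad\psi_{i+2},\qquad z\psi_{i+1},\qquad z\psi_i
$$
lie in the $3$-dimensional space $H^0(L_{i+2}+C_i'+Q')$, so they satisfy a
nontrivial linear relation. Evaluation at $Q$ shows that its first two
coefficients are opposite. The leading terms at $Q'$ show that the last
two vanish together, and those at $C_i$ show the same for the second and
fourth. So no coefficient vanishes. It follows that the relation is unique
up to scale, is $n$-periodic, and has the form (\ref{three}).

The resulting polygon has $\chi_P=0$ on $\Gamma$, so it belongs to $\cL$.
From the definition of $D$ we get $D\leq L_0$ for odd $n$, and
$D\leq L_0+\frac12(C_1+C_0')$ for even $n$. By Lemma \ref{degree} these are
equalities. For even $n$, the two orderings of $C_0',C_1'$ give the two
values of $\kappa$.
\endproof

In particular, $\cL$ has pure dimension $2h$.

\subsection{The Admissible Pairings}

By the proof of Lemma \ref{planar}, a nondegenerate pairing has $\mu=c^2$.
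So the adjoint of multiplication by $\varphi\in\C(\Gamma)$ is multiplication
by $\varphi\circ\sigma$. The nondegenerate pairings are therefore the forms
$$
B(f,g)={\rm Tr}\big(\omega f\cdot(g\circ\sigma)\big),\qquad
0\neq\omega\in\C(\Gamma),\quad\omega\circ\sigma=-\omega.
$$
To such a pairing we attach the divisor
$\Delta=(\omega\,dz/z)-D-\sigma D$.

\begin{lemma}\label{local}
The following statements hold.
\begin{enumerate}
\item $\dim\cM/\cR_B=\sum_{p\in\Gamma^\circ}\max(0,-\Delta_p)$.
\item $\cR_B\subset(z-1)\cM$ if and only if
$\Delta_p\leq-{\rm ord}_p(z-1)$ at the zeros of $z-1$.
\item $B$ is admissible if and only if $\Delta_p>-1$ at the zeros of $z$.
\end{enumerate}
\end{lemma}

\startproof
The trace dual of $\C[\Gamma^\circ]$ over $A$ consists of the $\varphi$ for
which $\varphi\,dz$ is regular on $\Gamma^\circ$. Hence $\cR_B$ consists of
the $f\in\cM$ with $(f)+D\geq-\Delta$ on $\Gamma^\circ$. This gives
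Statements 1 and 2.

Admissibility says that $B(e_i,e_j)$ vanishes at $0$ for $i-j=0,1,2$ and is
regular there for $i-j=-1,-2$. Since these orders are integers, an
equivalent condition is
\begin{equation}\label{adm}
\nu\big(B(e_i,e_j)\big)>\min\big(0,(i-j)/2\big)\qquad\mbox{for }|i-j|\leq2.
\end{equation}
Let $\omega_k$ be the expansion of $\omega$ on branch $k$, multiplied by
$z^{\gamma_k+\tilde\gamma_k}$. At the corresponding point $p$ we have
$\Delta_p+1=\nu(\omega_k)\,{\rm ord}_p\,z$. Moreover,
\begin{equation}\label{twoterms}
B(e_i,e_j)=\omega_0\phi^0_i\tilde\phi^0_j
+z^{(i-j)/2}\big(\omega_1\phi^1_i\tilde\phi^1_j+\omega_2\phi^2_i\tilde\phi^2_j\big).
\end{equation}
If all the $\nu(\omega_k)$ are positive, then (\ref{adm}) follows.

Conversely, assume (\ref{adm}) and put $t=\min(\nu(\omega_1),\nu(\omega_2))$.
By Lemma \ref{leading}, the coefficient of $z^t$ in the parentheses of
(\ref{twoterms}) is nonzero for some $(i,j)$, and whether it vanishes
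depends only on the parities of $i$ and $j$. So we may choose such a pair
with $i-j\in\{-1,-2\}$. If $t\leq0$, then (\ref{adm}) forces a cancellation
with the first term of (\ref{twoterms}). Thus
$\nu(\omega_0)=t+(i-j)/2<t$. But then $\nu(B(e_i,e_i))=\nu(\omega_0)<0$,
contrary to (\ref{adm}). So $t>0$. The case $i=j$ of (\ref{adm}) now gives
$\nu(\omega_0)>0$.
\endproof

\subsection{Proof of Theorem \ref{dimension}}

The differentials $\omega\,dz/z$ are exactly the pullbacks of the nonzero
meromorphic differentials $\Omega$ on $\Sigma$. Rounding $\Delta$ up, we get
$$
\lceil\Delta\rceil=R_++R_-+\tau^*F,\qquad F=(\Omega)-\lfloor\tau_*D\rfloor.
$$
As the pairing varies, $F$ runs through all divisors in the class
$\epsilon(P)$.

Put $q_\pm=\tau(R_\pm)$. The divisor of zeros of $z-1$ has degree $3$ and is
invariant under $\sigma$, so it equals $R_++\tau^*q_0$ for a point
$q_0\in\Sigma$. By Lemmas \ref{dictionary} and \ref{local}, the inscribed
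nets over $P$ come exactly from the divisors in $\epsilon(P)$ of the form
\begin{equation}\label{shape}
F=F^+-(F^-+q_++q_0),
\end{equation}
where $F^\pm$ are effective, $F^-$ is supported in $\tau(\Gamma^\circ)$, and
$F^+$ is disjoint from the part in parentheses.

Let $\iota=1$ if $F^-$ contains $q_-$, and $\iota=0$ otherwise. By Statement
1 of Lemma \ref{local}, the net spans $\P^N$, where
$$
N=2+2\deg F^--\iota.
$$
Thus $N$ determines $\iota$ and $\deg F^-$, and also
$\deg F^+=\deg F^-+1-\kappa$. The number of points in (\ref{shape}) that are
free to move is
$$
\deg F^++\deg F^--\iota=N-1-\kappa.
$$
If this number is negative, there are no such divisors. Otherwise, their
classes form a constructible set of dimension $\min(h,N-1-\kappa)$. Indeed,
a signed sum of $j\leq h$ Abel maps has rank $j$ at a general point, because
$j$ general points impose independent conditions on holomorphic
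differentials.

By Lemma \ref{fibres}, the polygons with a given $\kappa$ and with
$N(P)\leq N$ form a set of dimension
$$
h+\min(h,N-1-\kappa)
$$
when $N\geq1+\kappa$, and there are none otherwise. Taking $N=2+s$ and
$\kappa=1$ gives the dimension $h+s$ in the theorem. Since $\cL$ has pure
dimension $2h$, the polygons with $N(P)\leq N$ are dense exactly when
$N-1-\kappa\geq h$ for every $\kappa$ that occurs. This means $N\geq h+2$ for
odd $n$, and $N\geq h+3$ for even $n$. In both cases the bound is
$[n/2]+2$.
\endproof

The case $N=2$ says that $P\in\cL$ is inscribed in a conic exactly when
$\epsilon(P)=-q_+-q_0$. This condition cuts out a fibre of the norm map,
which is a translate of the Prym variety of $\Gamma\to\Sigma$.

\section{References}

{\parindent=0pt \parskip=8pt

[{\bf A}] N. C. Affolter, {\it Discrete differential geometry and cluster
algebras via TCD maps\/}, arXiv:2305.02212.

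[{\bf AKV}] A. Akhmetshin, I. Krichever, Yu. Volvovski, {\it Discrete
analogs of the Darboux--Egoroff metrics\/}, Proc. Steklov Inst. Math.
{\bf 225} (1999), 16--39.

[{\bf D}] A. Doliwa, {\it Quadratic reductions of quadrilateral
lattices\/}, J. Geom. Phys. {\bf 30} (1999), 169--186.

[{\bf GSTV}] M. Gekhtman, M. Shapiro, S. Tabachnikov, A. Vainshtein,
{\it Integrable cluster dynamics of directed networks and pentagram
maps\/}, Adv. Math. {\bf 300} (2016), 390--450.

[{\bf I1}] A. Izosimov, {\it Pentagrams, inscribed polygons, and Prym
varieties\/}, Electron. Res. Announc. Math. Sci. {\bf 23} (2016), 25--40,
arXiv:1607.03558.

[{\bf I2}] A. Izosimov, {\it Pentagram maps and refactorization in
Poisson-Lie groups\/}, Adv. Math. {\bf 404} (2022), arXiv:1803.00726.

[{\bf K}] A. Khovanskii, {\it Newton polyhedra and the genus of complete
intersections\/}, Funct. Anal. Appl. {\bf 12} (1978), 38--46.

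[{\bf KS1}] B. Khesin, F. Soloviev, {\it Integrability of higher pentagram
maps\/}, Math. Ann. {\bf 357} (2013), 1005--1047.

[{\bf KS2}] B. Khesin, F. Soloviev, {\it The geometry of dented pentagram
maps\/}, J. Eur. Math. Soc. {\bf 18} (2016), 147--179.

[{\bf MM}] P. van Moerbeke, D. Mumford, {\it The spectrum of difference
operators and algebraic curves\/}, Acta Math. {\bf 143} (1979), 93--154.

[{\bf OST}] V. Ovsienko, R. E. Schwartz, S. Tabachnikov, {\it The pentagram
map: a discrete integrable system\/}, Comm. Math. Phys. {\bf 299} (2010),
409--446.

[{\bf S}] R. E. Schwartz, {\it Discrete monodromy, pentagrams, and the
method of condensation\/}, J. Fixed Point Theory Appl. {\bf 3} (2008),
379--409.

[{\bf So}] F. Soloviev, {\it Integrability of the pentagram map\/}, Duke
Math. J. {\bf 162} (2013), 2815--2853.

[{\bf ST}] R. E. Schwartz, S. Tabachnikov, {\it The pentagram integrals on
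inscribed polygons\/}, Electron. J. Combin. {\bf 18} (2011),
arXiv:1004.4311.

}

\end{document}
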